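# The BGK equation near a global Maxwellian: a short proof by a renewal inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Yun's theorem on global existence, exponential decay and $L^2$ stability for the Boltzmann–BGK model on the torus. The hydrodynamic part of a solution of the linearized equation satisfies a scalar renewal inequality. By the Riemann–Lebesgue lemma, the kernel of this inequality has mass less than one. This gives linear decay in every Sobolev norm, and one contraction on $[0,\infty)$ then gives the theorem. The same argument yields every decay rate below $1$, and no rate above $1$ is possible.

## 1. Introduction

### The theorem

On $\mathbb T^3\times\mathbb R^3$, with $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, consider

$$\partial_tF+v\cdot\nabla_xF=\nu\,(\mathcal M(F)-F),\qquad \mathcal M(F)=\frac{\rho}{(2\pi T)^{3/2}}\,e^{-|v-U|^2/2T}.\tag{1}$$

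Here $(\rho,\rho U,3\rho T)=\int(1,v,|v-U|^2)F\,dv$, and $\nu=\rho^\eta T^\omega$ with $\eta,\omega\in\mathbb R$. Put $m=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=m+\sqrt m\,f$.

Let $\|\cdot\|$ be the norm of $L^2=L^2(\mathbb T^3\times\mathbb R^3)$. Let $\|g\|_{H^n}$ be the sum of the $L^2$ norms of the $(x,v)$-derivatives of $g$ of order at most $n$. As in [Y], set

$$|||f(t)|||=\sum_{j=0}^N\|\partial_t^jf(t)\|_{H^{N-j}},\qquad E(t)=\tfrac12|||f(t)|||^2+\nu_c\int_0^t|||f(s)|||^2ds,$$

where $\nu_c>0$ is a fixed constant. The time derivatives in $E(0)$ are computed from the equation; see (10). We write $f\in\mathcal C^N$ if $\partial_t^jf\in C([0,\infty);H^{N-j})$ for $0\le j\le N$. The perturbations with no mass, momentum or energy form the closed subspace

$$Z=\Big\{g\in L^2:\ \iint(1,v,|v|^2)\sqrt m\,g\,dx\,dv=0\Big\}.$$

**Theorem.** *Let $N\ge3$. There are $M,C,\lambda>0$ with the following property. If $f_0\in Z$, $F_0=m+\sqrt m f_0\ge0$ and $E(0)<M$, then (1) has a global solution with $f\in\mathcal C^N$, $f(t)\in Z$ and $F\ge0$. It is unique among solutions with locally bounded $E$. For all $t\ge0$,*

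- *(I) $E(t)\le CE(0)$;*
- *(II) $|||f(t)|||\le Ce^{-\lambda t}\sqrt{E(0)}$;*
- *(III) $\|f(t)-\bar f(t)\|\le Ce^{-\lambda t}\|f_0-\bar f_0\|$, if $\bar f$ is the solution with another such datum $\bar f_0$.*

For $N>4$ this is the main theorem of Yun [Y, Theorem 3.1]. In that case $f$ is $C^1$ by Sobolev embedding.

In [Y], (II) and (III) are printed without the factor $C$. Read literally they are then false: for instance, $|||f(0)|||=\sqrt{2E(0)}$. Section 6 shows that both factors are necessary. It also shows that the printed inequalities hold after a fixed time, and that the factor in (III) can be made arbitrarily close to $1$.

### Earlier proofs

Bellouquid [B] treated the whole-space problem by Ukai's spectral method [U]. Yun's proof uses Guo's energy method [G]. It goes through a local existence theorem, a 13-moment system, elliptic estimates for the hydrodynamic fields, an induction on velocity derivatives and a continuation argument.

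Two shorter routes to parts of the theorem use Lyapunov functionals.

- Mouhot and Neumann [MN] prove linear decay in $H^n$, and a perturbative nonlinear theorem, for a general class of collision operators. For $n=1$ they combine four differential inequalities with tuned weights, including one for $\langle\nabla_xf,\nabla_vf\rangle$. They then use induction on $n$. Their result contains the statement of Lemma 1 below.
- Achleitner, Arnold and Carlen [AAC] use Hermite expansions and Lyapunov matrices. They obtain nonlinear decay for $\nu=1$ in $H^s_xL^2_v$, $s>3/2$.

The short method of Dolbeault, Mouhot and Schmeiser [DMS] assumes $P(v\cdot\nabla_x)P=0$, where $P$ is the hydrodynamic projection. That identity fails here. Large-amplitude results in weighted $L^\infty$ spaces are proved in [BKLY].

The closest argument I know is due to Lee [L, Lemma 3.1]. On a bounded velocity ball, he shows that free transport compressed to the collision invariants has norm at most $1/2$ at large times. He deduces a space-time observability inequality from forward and backward Duhamel formulas. Combining it with entropy dissipation gives decay for solutions assumed to obey pointwise bounds.

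### What is new

The contribution is the proof. Like [L], it uses the decay of compressed free transport. Here the norm of that operator is used directly as a convolution kernel, in the scalar inequality (7). This one inequality replaces the moment system, the Lyapunov functional or the observability estimate of the arguments above.

The proof, in Sections 2–5, contains no energy estimate, spectral theory, induction on derivatives, separate local theory or continuation argument. It uses only Parseval's identity, the Riemann–Lebesgue lemma, $H^2(\mathbb T^3)\subset L^\infty$, Duhamel's formula, Gronwall's lemma and the contraction principle. It also improves [Y] in two ways: $N\ge3$ suffices, and $\lambda$ can be any number in $(0,1)$.

Several ingredients are classical. Passing from linear decay to a nonlinear theorem by contraction goes back to [U] in kinetic theory. Using Duhamel's formula to transfer decay between norms is the idea behind [GMM]. Integral equations for the density are familiar from Landau damping, and one appears for the scalar linear BGK model in [BHR].

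## 2. The equation for $f$

The five functions

$$e=(e_1,\dots,e_5)=\Big(1,\ v_1,\ v_2,\ v_3,\ \frac{|v|^2-3}{\sqrt6}\Big)\sqrt m$$

are orthonormal in $L^2_v$. Put $a[f]=\int fe\,dv\in\mathbb R^5$ and $Pf=a[f]\cdot e$. Then $P$ is an orthogonal projection, and $g\in Z$ exactly when $a[g]$ has mean zero in $x$.

With $a=a[f]$ we have

$$\rho=1+a_1,\qquad \rho U=(a_2,a_3,a_4),\qquad \rho(|U|^2+3T-3)=\sqrt6\,a_5 .$$

Fix a small closed ball $B\subset\mathbb R^5$ centred at $0$, on which $\rho\ge\frac12$ and $\frac12\le T\le\frac32$. On $B$, both $\nu=\nu(a)>0$ and $\mathcal M=\mathcal M_a>0$ are smooth functions of $a$, and $\nu(0)=1$. Set

$$\mu(a)=(\mathcal M_a-m)/\sqrt m .$$

Since $\frac1{2T}\ge\frac13>\frac14$, every $(a,v)$-derivative of $\mu$ has Gaussian decay in $v$, uniformly on $B$. So $\mu:B\to H^N_v$ is smooth, and $\mu(0)=0$.

The moments of $\mathcal M(F)$ and $F$ agree, which says that $P\mu(a)=a\cdot e$. Also, $\log\mathcal M_a$ is a combination of $1,v,|v|^2$. Hence $\partial_{a_i}\mu(0)=\sqrt m\,\partial_{a_i}\log\mathcal M_a|_{a=0}$ lies in the range of $P$, and so $\partial_{a_i}\mu(0)=P\partial_{a_i}\mu(0)=e_i$.

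Equation (1) reads $\partial_tf+v\cdot\nabla_xf=\nu(a)(\mu(a)-f)$. We write it as

$$\partial_tf=Af+\Gamma(f),\qquad A=-v\cdot\nabla_x-1+P,\qquad \Gamma(f)=\Psi(a)+\psi(a)f,\tag{2}$$

where $\Psi(a)=\nu(a)\mu(a)-a\cdot e$ and $\psi(a)=1-\nu(a)$. The preceding facts give

$$\Psi(0)=0,\qquad D\Psi(0)=0,\qquad \psi(0)=0,\qquad P\Gamma(f)=0 .\tag{3}$$

In particular, $\Gamma$ takes its values in $Z$.

## 3. Linear decay

Free transport $S_tg(x,v)=g(x-tv,v)$ is unitary on $L^2$. It commutes with $\nabla_x$, and $\nabla_vS_t=S_t(\nabla_v-t\nabla_x)$. Thus it is strongly continuous on $H^n$, and

$$\|S_tg\|_{H^n}\le C_n(1+t)^n\|g\|_{H^n}\qquad(t\ge0).\tag{4}$$

Since $P$ is bounded on $H^n$, the operator $A$ generates a strongly continuous semigroup $W_t$ on $H^n$. The function $w(t)=W_tg$ is obtained by iterating Duhamel's formula

$$w(t)=e^{-t}S_tg+\int_0^te^{-(t-s)}S_{t-s}Pw(s)\,ds .\tag{5}$$

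Both $S_t$ and $P$ preserve $Z$ and commute with $\nabla_x$, so the same is true of $W_t$. On the Fourier mode $e^{2\pi ik\cdot x}$, $S_t$ is multiplication by $e^{-2\pi itk\cdot v}$. In particular, the domain of $A$ in $L^2$ is $\{g\in L^2: v\cdot\nabla_xg\in L^2\}$.

**Lemma 1.** *There is $\lambda\in(0,1)$ such that, for every $n\ge0$ and $g\in H^n\cap Z$,*

$$\|W_tg\|_{H^n}\le C_ne^{-\lambda t}\|g\|_{H^n}.$$

*Proof.* Consider the $5\times5$ matrix

$$K(\xi)=\Big(\int e^{-i\xi\cdot v}e_j(v)e_l(v)\,dv\Big)_{j,l}.$$

It is the compression of a unitary operator, so its operator norm satisfies $|K(\xi)|\le1$. By the Riemann–Lebesgue lemma, $K(\xi)\to0$ as $|\xi|\to\infty$. Therefore

$$\kappa(t)=\sup_{|\xi|\ge2\pi t}|K(\xi)|$$

is at most $1$ and decreases to $0$. It follows that $\int_0^\infty e^{-t}\kappa(t)\,dt<1$. By dominated convergence we can fix $\lambda\in(0,1)$ with

$$q:=\int_0^\infty e^{-(1-\lambda)t}\kappa(t)\,dt<1.\tag{6}$$

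The operator $PS_tP$ multiplies the $k$-th Fourier coefficient of $a[h]$ by $K(2\pi tk)$. If $h\in Z$, the coefficient with $k=0$ vanishes. So Parseval's identity gives $\|PS_tPh\|\le\kappa(t)\|Ph\|$ for $h\in Z$.

Now apply $P$ to (5). The continuous function $y(t)=e^{\lambda t}\|Pw(t)\|$ satisfies

$$y(t)\le\|g\|+\int_0^te^{-(1-\lambda)(t-s)}\kappa(t-s)\,y(s)\,ds\le\|g\|+q\max_{[0,t]}y.\tag{7}$$

Hence $y(t)\le\|g\|/(1-q)$ for all $t$.

The same bound applies to the $x$-derivatives of $g$. The $v$-derivatives of $Pw=a[w]\cdot e$ fall only on the fixed functions $e_j$. Thus

$$\|Pw(t)\|_{H^n}\le C_ne^{-\lambda t}\|g\|_{H^n}.$$

Insert this in (5) and use (4). The lemma follows, because $(1+t)^ne^{-(1-\lambda)t}$ is bounded and integrable on $[0,\infty)$. ∎

## 4. The nonlinear term

**Lemma 2.** *There are $r,C>0$ such that the following hold.*

*(a) If $\|f\|_{H^2},\|g\|_{H^2}<r$, then*

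$$\|\Gamma(f)-\Gamma(g)\|\le C\big(\|f\|_{H^2}+\|g\|_{H^2}\big)\|f-g\|.$$

*(b) If $f,g\in\mathcal C^N$ and $|||f|||,|||g|||<r$ at all times, then $\Gamma(f),\Gamma(g)\in\mathcal C^N$. Their derivatives are given by the chain rule, and at each time*

$$|||\Gamma(f)-\Gamma(g)|||\le C\big(|||f|||+|||g|||\big)\,|||f-g|||.$$

*Proof.* Write $|\cdot|_v$ for the norm of $L^2_v$, and $\partial^\gamma$ for a derivative in $(t,x,v)$. We have $|a[u]|\le|u|_v$. Applying $H^2(\mathbb T^3)\subset L^\infty$ for each $v$ and integrating gives

$$\sup_x|u|_v\le C\|u\|_{H^2}.\tag{8}$$

Choose $r\le1$ so that $\|u\|_{H^2}<r$ forces $a[u]$ to take values in $B$.

Put $h=f-g$ and $u=g+\theta h$. Then $\Gamma(f)-\Gamma(g)=\int_0^1\Gamma'(u)h\,d\theta$, where

$$\Gamma'(u)h=D\Psi(a)\,b+\big(D\psi(a)\,b\big)u+\psi(a)h,\qquad a=a[u],\quad b=a[h].$$

For $|\gamma|\le N$, the Leibniz and chain rules give, at each $(t,x)$,

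$$|\partial^\gamma(\Gamma'(u)h)|_v\le C\sum|\partial^{\gamma_0}h|_v\,|\partial^{\gamma_1}u|_v\cdots|\partial^{\gamma_p}u|_v .\tag{9}$$

The sum is over $1\le p\le|\gamma|+1$ and $|\gamma_0|+\dots+|\gamma_p|\le|\gamma|$.

To see this, note that $a$ and $b$ do not depend on $v$, and that all derivatives of $\Psi:B\to H^N_v$ and of $\psi$ are bounded. Each term has one factor containing $h$. It also has at least one factor containing $u$. This is explicit in the middle term. In the other two terms, either a $(t,x)$-derivative falls on $a$, or we use

$$\|D\Psi(a)\|_{H^N_v}+|\psi(a)|\le C|a|\le C|u|_v,$$

which follows from (3).

For $\gamma=0$, (9) and (8) give (a).

For (b), estimate a factor of highest order in each product in $L^2_x$. Every other factor has order at most $\lfloor N/2\rfloor\le N-2$, so (8) bounds it in $L^\infty_x$. Each product therefore has $L^2_x$ norm at most

$$C\,|||h|||\;|||u|||^p\le C\,|||h|||\;|||u|||.$$

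This proves the estimate in (b) for smooth functions.

On a compact time interval, smooth functions are dense for the norm $\sup_t|||\cdot|||$: translate forward in time and mollify. If $f^{(k)}\to f$ in this norm, the estimate shows that $\Gamma(f^{(k)})$ is Cauchy, and (a) identifies its limit as $\Gamma(f)$. The chain rule and the estimate pass to the limit. ∎

## 5. Proof of the theorem

Let $\Gamma_j(f,\partial_tf,\dots,\partial_t^jf)$ denote the chain-rule expression for $\partial_t^j\Gamma(f)$. The initial time derivatives prescribed by (2) are

$$f_{j+1}=Af_j+\Gamma_j(f_0,\dots,f_j),\qquad 0\le j<N.\tag{10}$$

The hypothesis on $E(0)$ says that

$$\varepsilon:=\sum_{j=0}^N\|f_j\|_{H^{N-j}}=\sqrt{2E(0)}<\sqrt{2M}.$$

**The space.** Put $\|f\|_*=\sup_{t\ge0}e^{\lambda t}|||f(t)|||$. For $R<r$, consider the complete metric space

$$X=\{f\in\mathcal C^N:\ \|f\|_*\le R,\ \ \partial_t^jf(0)=f_j\text{ for }0\le j\le N\}.$$

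The usual lifting of traces shows that $X$ is nonempty when $R\ge C_0\varepsilon$, for a constant $C_0$. Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set

$$\ell(t)=\sum_{j=0}^N\frac{t^j}{j!}\,\chi(t\Lambda)f_j,\qquad \Lambda=(1-\Delta_{x,v})^{1/2}.$$

For $\sigma\ge1$, the multiplier $t^j\chi(t\sigma)$ vanishes for $t\ge1$, and its $i$-th time derivative is bounded by $C\sigma^{i-j}$. By Plancherel's theorem and dominated convergence, $\ell\in\mathcal C^N$, $\|\ell\|_*\le C_0\varepsilon$ and $\partial_t^j\ell(0)=f_j$.

**The map.** For $f\in X$, put $h_j=\partial_t^j\Gamma(f)$ and

$$u_j(t)=W_tf_j+\int_0^tW_s\,h_j(t-s)\,ds\qquad(0\le j\le N).\tag{11}$$

Then $u_j\in C([0,\infty);H^{N-j})$. Define $\Phi(f)=u_0$.

For $j<N$, (10) gives $Af_j=f_{j+1}-h_j(0)\in L^2$, so $f_j$ lies in the domain of $A$. Differentiating (11) in $L^2$ gives

$$u_j'(t)=W_t\big(Af_j+h_j(0)\big)+\int_0^tW_s\,h_{j+1}(t-s)\,ds=u_{j+1}(t).$$

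Hence $\partial_t^j\Phi(f)=u_j$. So $\Phi(f)$ lies in $\mathcal C^N$ and has the required initial derivatives.

**Contraction.** By (3), $Ph_j=0$, so $h_j(t)\in Z$. For $j<N$ we also have $Af_j\in Z$, since $v\cdot\nabla_xf_j$ has mean zero in $x$ and $P(P-1)=0$. By (10), every $f_j$ lies in $Z$.

We may therefore apply Lemma 1 to (11), with $n=N-j$. Summing over $j$ gives

$$\|\Phi(f)\|_*\le C\varepsilon+C\int_0^\infty e^{\lambda s}|||\Gamma(f)(s)|||\,ds.$$

The analogous bound holds for differences, without the term $C\varepsilon$. By Lemma 2(b) and $\Gamma(0)=0$, there is $C_1\ge C_0$, independent of $R$ and $\varepsilon$, such that

$$\|\Phi(f)\|_*\le C_1(\varepsilon+R^2),\qquad \|\Phi(f)-\Phi(g)\|_*\le C_1R\,\|f-g\|_*\qquad(f,g\in X).$$

Take $R=2C_1\varepsilon$. Choose $M$ so small that $R<r$ and $C_1R\le\frac12$. Then $\Phi$ is a contraction of $X$.

Its fixed point $f$ solves (2) and takes values in $Z$. The bound $\|f\|_*\le2C_1\sqrt{2E(0)}$ is (II). Squaring and integrating gives (I).

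**Positivity.** Since $a[f]$ takes values in $B$, the frequency $\nu$ is bounded and $\nu\mathcal M(F)\ge0$. So $\frac d{dt}F\ge-\nu F$ along almost every characteristic $(x+tv,v)$. Hence $F\ge0$.

**Stability and uniqueness.** A solution with locally bounded $E$ is continuous in $H^2$ and $C^1$ in $L^2$, because $N\ge3$. Let $f,\bar f$ be two such solutions with data in $Z$, and put $d=f-\bar f$. As long as both have $H^2$ norm less than $r$, Duhamel's formula, Lemma 1 with $n=0$ and Lemma 2(a) give

$$e^{\lambda t}\|d(t)\|\le C\|d(0)\|+C\int_0^t\big(\|f(s)\|_{H^2}+\|\bar f(s)\|_{H^2}\big)\,e^{\lambda s}\|d(s)\|\,ds.\tag{12}$$

For two of the solutions constructed above, (II) bounds the integral of $\|f\|_{H^2}+\|\bar f\|_{H^2}$ over $[0,\infty)$ by $C\sqrt M$. Gronwall's lemma then gives (III).

Finally, let $f$ be the constructed solution, and let $\bar f$ be any solution with the same datum and locally bounded $E$. If they agree on $[0,t_0]$, then by continuity both have $H^2$ norm less than $r$ slightly beyond $t_0$. By (12) and Gronwall's lemma they agree there too. So $\bar f=f$ on the whole interval of existence of $\bar f$. ∎

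**Remark.** The proof works on any flat three-dimensional torus, and for any smooth frequency $\nu(\rho,U,T)$ with $c=\nu(1,0,1)>0$. The renewal kernel becomes $ce^{-ct}\kappa(t)$, with $2\pi$ replaced by the smallest nonzero wave number. Its mass is still less than one.

## 6. The constants

This section is not needed for the theorem. It uses the unit torus and $\nu=\rho^\eta T^\omega$.

We will test the estimates on explicit solutions. Let $0\ne\varphi\in C_c^\infty(\mathbb R^3)$ be odd in $v_2$ and odd in $v_3$, and let $k\ge0$ be an integer. The function

$$f=\zeta\,e^{-t}\cos\big(2\pi k(x_1-tv_1)\big)\,\varphi(v)\tag{13}$$

has $a[f]=0$, so it solves (2). For fixed $k$ and $\varphi$, it satisfies the hypotheses of the theorem when $\zeta>0$ is small.

**Proposition 3 (the rate).** *The theorem holds for every $\lambda\in(0,1)$, with $M$ and $C$ depending on $\lambda$. Both (II) and (III) fail for $\lambda>1$.*

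*Proof.* The second claim follows from (13) with $k=0$, taking $\bar f=0$ in (III).

For the first claim it suffices to show that $\int_0^\infty\kappa<1$, since (6) then holds for every $\lambda\in(0,1)$.

For $c=(c_1,c',c_5)\in\mathbb C\times\mathbb C^3\times\mathbb C$, let $p_c$ be the polynomial $c\cdot e/\sqrt m$. Its norm in $L^2(m\,dv)$ is $|c|$. With $s=|\xi|$,

$$p_c(v-i\xi)=p_c(v)-i\Big(c'\cdot\xi+\tfrac2{\sqrt6}\,c_5\,\xi\cdot v\Big)-\tfrac1{\sqrt6}\,c_5s^2 .$$

This has norm at most $(1+s+s^2/\sqrt6)|c|\le e^s|c|$ in $L^2(m\,dv)$. Completing the square in the Gaussian gives

$$\tilde c^{\,\mathsf T}K(\xi)\,c=e^{-s^2/2}\int p_{\tilde c}(v-i\xi)\,p_c(v-i\xi)\,m(v)\,dv .$$

By the Cauchy–Schwarz inequality, $|K(\xi)|\le e^{2s-s^2/2}$. For $s\ge4$ this is at most $e^{-2(s-4)}$. Using $|K(\xi)|\le1$ for $s\le4$, we obtain

$$\int_0^\infty\kappa(t)\,dt\le\frac1{2\pi}\Big(4+\frac12\Big)<1.\qquad∎$$

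This agrees with the spectral analysis of Kogelbauer and Karlin [KK], who show that the hydrodynamic eigenvalues of the linearized operator disappear beyond a critical wave number.

**Proposition 4 (the prefactors).**

*(a) For any positive rate and any $M>0$, (II) is false with $C=1$, and even with $C=\sqrt2$. Likewise, (III) is false with $C=1$.*

*(b) There is $t_0$, independent of the data, such that (II) and (III) hold for $t\ge t_0$ with prefactor $1$ and rate $\lambda/2$.*

*(c) For every $\theta>0$, (III) holds for all $t\ge0$ with prefactor $1+\theta$, after decreasing $M$ and the rate.*

*Proof.* (a) With $C=\sqrt2$, (II) would imply $|||f(1)|||\le|||f(0)|||$. In (13), the terms of order $k^N$ come from $N$ derivatives in $(t,x_1,v_1)$ all falling on the cosine. Hence

$$\lim_{k\to\infty}\frac{|||f(1)|||}{|||f(0)|||}=e^{-1}\,\frac{\sum_{j=0}^N(N+1-j)\,|v_1^j\varphi|_v}{\sum_{j=0}^N|v_1^j\varphi|_v}.$$

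If $\varphi$ is supported close to $v_1=0$, the right side is close to $(N+1)e^{-1}>1$. The ratio does not depend on $\zeta$, so this contradicts (II).

For (III), we use the standard obstruction, noted for example in [AAC]. Take $\bar f=0$ and $F_0=(1+\zeta\cos2\pi x_1)\,m$. Then $f_0\in Z$ and $E(0)=O(\zeta^2)$. Since $\mathcal M(F_0)=F_0$, the derivative $\partial_tf(0)=-v\cdot\nabla_xf_0$ is orthogonal to $f_0$. So $\|f(t)\|^2$ has zero derivative at $t=0$. This rules out $\|f(t)\|\le e^{-\delta t}\|f_0\|$ for every $\delta>0$.

(b) Take $t_0=2\lambda^{-1}\log C$.

(c) The semigroup $W_t$ is a contraction on $L^2$, because transport is skew-adjoint and $P-1\le0$. Use this in place of Lemma 1 in the derivation of (12). Gronwall's lemma gives $\|d(t)\|\le e^{C'\sqrt M}\|d(0)\|$. A weighted geometric mean of this bound and (III) gives, for $0<\sigma<1$,

$$\|d(t)\|\le e^{C'\sqrt M}\,C^\sigma e^{-\sigma\lambda t}\|d(0)\|.$$

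The constants $C$ and $C'$ remain valid when $M$ decreases. Take $M$ and $\sigma$ small. ∎
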